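\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\mathop{\rm Re}}
\begin{document}

\title{Rabi oscillations in lattice-coupled ultracold bosons: Role of mean-field screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabi oscillations of a Bose-Einstein condensate differ for Raman and lattice coupling. The difference has been attributed to an exchange term that doubles the interaction between the two momentum states in the lattice. We show that a second interaction effect takes over when $\Omega^2>gnE_L/2$, where $\Omega$ is the coupling strength, $gn$ the mean-field energy, and $E_L$ the recoil energy. Virtual scattering into neighboring momentum states slows the entire local two-state dynamics by the factor $1-gn/(8E_L)$. Starting from the full lattice Gross-Pitaevskii equation, we prove that a screened two-state model is one order more accurate than the standard one for Rabi and Ramsey-type sequences in three dimensions. For large clouds we derive the Rabi oscillation in closed form, with two further orders in the frequency and an error bound that covers the dephasing time. The formulas show that the resonant dephasing rate has a minimum as a function of $\Omega$, and that the detuning $-\Omega^2/(4E_L)$ cancels the leading density dependence. They also account for two published full-lattice results that the standard model misses.
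\end{abstract}
\maketitle

\section{Introduction}

A resonantly driven two-level atom oscillates between its levels at a frequency set by the drive. In a condensate this frequency can depend on the density, so that an inhomogeneous cloud dephases. Guan \emph{et al.}~\cite{guan} compared two realizations of this problem: two hyperfine states coupled by Raman lasers, and two momentum states coupled by a moving optical lattice. They traced the stronger damping in the lattice to exchange scattering, which doubles the interaction between the states. Their two-state model, which builds on Refs.~\cite{blakie,wu}, was solved numerically. It reproduced the period poorly at strong coupling.

If this ``factor of two'' were the only interaction effect, the dephasing rate would fall as $1/\Omega$, and a strong drive would make the two couplings equivalent. This work shows that it does not. The optical lattice and the density grating formed by the two states both scatter atoms into the same off-resonant momentum states. The interference of the two amplitudes shifts the Rabi frequency by $-\Omega gn/(8E_L)$. The shift due to the factor of two is $-(gn)^2/(16\Omega)$. The first is linear in the density and grows with the drive.

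Several ingredients are known. The spatially uniform two-state model is solved by elliptic functions~\cite{kenkre}. Interactions screen a lattice near the bottom of its lowest band~\cite{choi}. They also reduce the Bragg matrix element for \emph{weak} excitation by the square root of the static structure factor~\cite{stamper}, whose expansion begins with $1-gn/(8E_L)$. Corrections from higher momentum states have been worked out for non-interacting atoms~\cite{gochnauer,karres}, and their interplay with interactions has been seen in simulations~\cite{li}. In optics, coupled-mode equations have been justified at leading order~\cite{goodman,dohnal} and formally extended to deeper gratings~\cite{iizuka}. Closest to our topic, Katz \emph{et al.}~\cite{katz} found numerically that the dephasing of strongly driven oscillations passes through a minimum, and suggested that other momentum states contribute to the rise beyond it. Our long-time proof uses resonant normal forms in the manner of Refs.~\cite{bambusi,grebert}.

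What we add is a theory of the full-amplitude oscillation beyond the two-state model, with error bounds, and the dephasing laws that follow from it. To our knowledge these are new. Section~\ref{setup} defines the problem and Sec.~\ref{raman} treats the Raman case as a reference. Section~\ref{lattice} develops the lattice case and compares it with published numbers. Section~\ref{summary} concludes.

\section{Setup}
\label{setup}

We set $\hbar=1$ and measure lengths in units of $1/k_L$ and energies in units of $E_L=k_L^2/(2m)$, where $k_L$ is the lattice wave number. As in Ref.~\cite{guan}, the trap is switched off at $t=0$ and the condensate obeys
\begin{equation}
i\partial_t\Phi=\left[-\nabla^2+2\Omega(t)\cos^2x+U_0|\Phi|^2\right]\Phi,
\qquad x=z-\omega_Lt/2 .
\label{gp}
\end{equation}
The detuning is $\delta=4-\omega_L$. Initially $\Phi=f({\bf X})$, with ${\bf X}=(\boldsymbol\rho/R_\rho,\,z/R_z)$ and $f$ real with maximum one. Thus $U_0$ is the peak value of $gn/E_L$.

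We write
\[
\Phi=e^{ix-i\int(\Omega+\delta/2)dt}\,\psi,\qquad
\psi=\sum_{\ell\ {\rm odd}}c_\ell({\bf X},t)e^{i\ell x},
\]
and treat ${\bf X}$ and $x$ as independent. Equation~(\ref{gp}) is then solved exactly by the solution of
\begin{equation}
i\partial_t\psi=(A+D)\psi+{\cal N}(\psi),\qquad
{\cal N}(\psi)=\Omega\cos(2x)\psi+U_0|\psi|^2\psi,
\label{full}
\end{equation}
with $\psi(0)=fe^{-ix}$. The operators $A$ and $D$ act on $c_\ell$ as
\[
A_\ell=\ell^2-1,\qquad
D_\ell=\frac{\ell\delta}{2}-\frac{2i(\ell+1)}{R_z}\partial_Z-\frac{\partial_Z^2}{R_z^2}-\frac{\nabla_\perp^2}{R_\rho^2}.
\]
The amplitudes $a=c_{-1}$ and $b=c_1$ belong to the momenta $0$ and $2k_L$. Their fractional populations are $N_a=\int|a|^2/\int f^2$ and $N_b=\int|b|^2/\int f^2$. Below, $H^s$ is the Sobolev space of functions with $s$ square-integrable derivatives.

We call $R_\rho,R_z\to\infty$ at fixed $t$ the \emph{frozen-cloud limit}. Physically, it describes pulses that end before the cloud expands or its components separate. In this limit $D_\ell=\ell\delta/2$, and each point evolves independently. After dividing by $f$, it obeys Eq.~(\ref{full}) with $\psi(0)=e^{-ix}$ and with $U_0$ replaced by the local value $U=U_0f^2$. We call this the \emph{local problem}.

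For $f\in H^3$ and constant $\Omega$ the limit is rigorous. Energy conservation at each ${\bf X}$ bounds the limiting field pointwise, and the product estimate for Sobolev norms then keeps it in $H^3$. The unitary groups generated by $A+D$ converge strongly on $H^3$. Duhamel's formula and Gronwall's inequality give convergence on every finite time interval. Hence $N_a-N_b$ tends to the density-weighted average of $|a|^2-|b|^2$ for the local problem. This quantity is bounded and continuous in $U$, so the Thomas-Fermi limit of the profile can be taken afterwards.

\section{Raman coupling case}
\label{raman}

A Raman transition changes the hyperfine state together with the momentum, so no further momentum states are reached. For equal scattering lengths the local Hamiltonian is $U+(\Omega\sigma_x-\delta\sigma_z)/2$. The density enters only through a common phase, and $N_a-N_b=\cos\Omega t$ on resonance. All density dependence found below is therefore a difference between the two coupling schemes.

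\section{Lattice coupling case}
\label{lattice}

\subsection{Screened two-state model}

Let $P$ project on $\ell=\pm1$ and let $Q=1-P$. Write $v=P\psi$ and $w=Q\psi$, and define
\[
M=|a|^2+|b|^2,\qquad \kappa=\frac\Omega2+U_0a\bar b .
\]
Here $\kappa$ is the amplitude of the total grating, made of light and matter. It drives the neighboring states, which lie an energy 8 higher. The drive $F$ and the adiabatic response $w_0$ are
\begin{equation}
F=Q{\cal N}(v)=\kappa a\,e^{-3ix}+\bar\kappa b\,e^{3ix},\qquad w_0=-F/8 .
\label{w0}
\end{equation}
The response changes the energy by $-|\kappa|^2M/8$. Adding this term to the two-state energy gives the screened model
\begin{equation}
\begin{split}
i\partial_ta&=\Big(D_{-1}+U_0M-\frac{|\kappa|^2}{8}\Big)a+\Big(1-\frac{U_0M}{8}\Big)\kappa\,b,\\
i\partial_tb&=\Big(D_{1}+U_0M-\frac{|\kappa|^2}{8}\Big)b+\Big(1-\frac{U_0M}{8}\Big)\bar\kappa\,a .
\end{split}
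\label{model}
\end{equation}
Without the terms containing $1/8$, this is the model of Ref.~\cite{guan}. The factor of two is contained in $U_0Ma+\kappa b=U_0(|a|^2+2|b|^2)a+\Omega b/2$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $|\Omega(t)|,|\delta|,U_0\le\epsilon$, $R_z\ge1/\epsilon$, $R_\rho^2\ge1/\epsilon$, and $f\in H^7$. Let $\Omega(t)$ be piecewise constant with a fixed number of jumps. Suppose that the solution of Eq.~(\ref{model}) with initial data $(f,0)$ is bounded in $H^3$, uniformly in $\epsilon$, for $0\le t\le T/\epsilon$. Then, for small $\epsilon$, it agrees on this interval with the exact amplitudes $(c_{-1},c_1)$ up to $O(\epsilon^2)$ in $H^3$.}
\medskip

The boundedness assumption always holds for small $T$. The theorem covers Rabi and Ramsey-type sequences, including the expansion and the relative motion of the components. The corresponding error of the standard model is $O(\epsilon)$.

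\emph{Proof.} We use Sobolev norms in the four variables $({\bf X},x)$. The group generated by $A+D$ is unitary in each of them, and $\|Du\|_{s-2}\le C\epsilon\|u\|_s$.

Assume for now that $|\psi|$ exceeds the supremum of the model solution by at most one. The product estimate gives $d\|\psi\|_7/dt\le C\epsilon\|\psi\|_7$. Thus $\psi$ is bounded in $H^7$, and $\dot v=O(\epsilon)$ in $H^5$. Between jumps, $r=w-w_0$ satisfies
\[
i\dot r=(A+D)r+Q[{\cal N}(v+w)-{\cal N}(v)]+Dw_0-i\dot w_0 .
\]
In $H^5$ the last three terms are bounded by $C\epsilon(\|r\|_5+\epsilon)$. The initial value and the jumps of $r$ are $O(\epsilon)$. Gronwall's inequality gives $\|r\|_5=O(\epsilon)$. Inserting this back yields $r=iA^{-1}\dot r+O(\epsilon^2)$ in $H^3$.

Let $L=P{\cal N}'(v)$, where ${\cal N}'$ is the real-linear derivative. Then $L=O(\epsilon)$, $\dot L=O(\epsilon^2)$, and
\begin{equation}
i\dot v=Dv+P{\cal N}(v)+Lw_0+Lr+O(\epsilon^3).
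\label{veq}
\end{equation}
The $a$ component of $Lw_0$ is
\[
-\tfrac18\left[(\bar\kappa+U_0\bar ab)\kappa a+U_0b^2\kappa\bar b\right]
=-\tfrac18\left[|\kappa|^2a+U_0M\kappa b\right],
\]
and the $b$ component follows by symmetry. The first three terms on the right of Eq.~(\ref{veq}) therefore form Eq.~(\ref{model}).

The fourth term equals $\dot\zeta+O(\epsilon^3)$, where $\zeta=L(iA^{-1}r)$ is $O(\epsilon^2)$ in $H^5$. Hence $v+i\zeta$ solves Eq.~(\ref{model}) with a residual $O(\epsilon^3)$ in $H^3$. Its initial error and its jumps are $O(\epsilon^2)$. The nonlinearity has Lipschitz constant $O(\epsilon)$, so Gronwall's inequality gives the claim. Since $H^3$ controls the supremum and $w=O(\epsilon)$, the provisional bound on $|\psi|$ holds with room to spare. By continuity it persists up to $T/\epsilon$. $\square$

\subsection{Rabi oscillations: Theory overview}

We now turn to the local problem with constant $\Omega>0$. Introduce the Bloch vector through $S_x+iS_y=2\bar ab$ and $S_z=|a|^2-|b|^2$, and set
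\[
W=\frac\Omega2S_x+\frac U4(S_x^2+S_y^2),\qquad\mbox{so that}\quad
|\kappa|^2=\frac{\Omega^2}{4}+UW .
\]
The standard two-state energy is $h=W-\delta S_z/2+UM^2/2$. Up to a function of the conserved $M$, adding $-|\kappa|^2M/8$ just multiplies $W$ by $1-UM/8$. The coupling and the exchange interaction are thus reduced by the \emph{same} factor. On resonance, every trajectory on the Bloch sphere is traversed more slowly, with its shape unchanged at this order.

Dephasing takes many Rabi periods, which is beyond the reach of Theorem 1. The next result covers these times and adds one more order.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $B>1$ and let $\Omega$ be sufficiently small. Assume $0\le U\le B\Omega$, $|U-2\Omega|\ge\Omega/B$, $|\delta|\le B\Omega^2$, and $0\le t\le B\Omega^{-3}$. The exact solution of the local problem has the following form, with error constants that depend only on $B$.}

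\emph{(a) If $\delta=0$, then}
\begin{equation}
|a|^2-|b|^2=\cn(\nu t,k)+O(\Omega^2+\Omega^4t),
\label{cn}
\end{equation}
\begin{equation}
\frac\nu\Omega=1-\frac U8-\frac{\Omega^2}{256}+\frac{8+\overline{\cn^2}}{256}\,U^2,\qquad
k=\frac{U}{2\Omega}\Big(1-\frac{\Omega^2}{128}-\frac{U^2}{256}\Big).
\label{nu}
\end{equation}
\emph{Here $\overline{\cn^2}$ is the mean of $\cn^2$ over a period. In the self-trapped regime $k>1$, $\cn(u,k)=\dn(ku,1/k)$.}

\emph{(b) If $U\le B\Omega^2$, then $|a|^2-|b|^2=\cos\omega t+O(\Omega^2+\Omega^4t)$ with}
\begin{equation}
\omega=\Omega-\frac{\Omega^3}{256}-\frac{\Omega U}{8}+\frac{\delta^2-\delta U}{2\Omega}-\frac{U^2}{16\Omega}.
\label{omega}
\end{equation}

For comparison, the standard model gives $\cn(\Omega t,U/2\Omega)$ on resonance~\cite{kenkre}. In Eq.~(\ref{omega}), the last term is due to the factor of two and the third is due to screening. They are equal at $U=2\Omega^2$. In this crossover regime the cloud dephases at $t\sim\Omega^{-3}$. By then the error of the standard model is of order one, while that of Theorem 2 is $O(\Omega)$.

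\subsection{Rabi oscillations: Analytical treatment}

This subsection proves Theorem 2. We put $\epsilon=\Omega$ and work in $H^1$ of the variable $x$. The local problem is $i\dot c_\ell=\partial H/\partial\bar c_\ell$, with $\sum|c_\ell|^2=1$ and $H=H_0+H_1$, where
\[
H_0=\sum_\ell(\ell^2-1)|c_\ell|^2,\qquad
H_1=\frac\delta2\sum_\ell\ell|c_\ell|^2+\Big\langle\Omega\cos(2x)|\psi|^2+\frac U2|\psi|^4\Big\rangle_x .
\]
The bracket denotes the average over $x$. We also write $\langle u,u'\rangle=\sum\bar u_\ell u'_\ell$.

\emph{Step 1: Normal form.} The flow of $H_0$ is periodic. Call a monomial resonant if it is invariant under this flow. There is a real, phase-invariant polynomial $\chi=\chi_1+\dots+\chi_5$, without resonant monomials, whose time-one flow ${\cal T}$ gives
\begin{equation}
H\circ{\cal T}=H_0+Z_1+\dots+Z_5+{\cal R}.
\label{nf}
\end{equation}
The $Z_j$ are resonant, and $\chi_j$ and $Z_j$ have degree $j$ in $(\Omega,U,\delta)$. The remainder ${\cal R}$ and its vector field are $O(\epsilon^6)$ on bounded sets.

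The construction is the usual one~\cite{bambusi}. At order $j$ of the Lie series, $Z_j$ is the average over the flow of $H_0$ of the terms already determined. Integrating their oscillating part along that flow gives $\chi_j$. The new polynomials have bounded vector fields, because $H^1$ is an algebra and the flow of $H_0$ is an isometry. The unbounded detuning term causes no loss, since a bracket with it multiplies a monomial of order $j$ by its momentum, which is at most $2j$. Taylor's formula then bounds ${\cal R}$.

The resonances of the quartic term satisfy $\ell_1+\ell_3=\ell_2+\ell_4$ and $\ell_1^2+\ell_3^2=\ell_2^2+\ell_4^2$, so they are trivial. Therefore
\begin{equation}
Z_1=\frac\delta2\sum\ell|c_\ell|^2+\frac\Omega2S_x+U\Big(\sum|c_\ell|^2\Big)^2-\frac U2\sum|c_\ell|^4 .
\label{z1}
\end{equation}
From now on $v,w,M$, and ${\bf S}$ refer to the transformed field ${\cal T}^{-1}\psi$.

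\emph{Step 2: The Hamiltonian at $w=0$.} The $Z_j(v,0)$ are the terms of order $j$ in $H({\cal T}(v,0))$. Monomials in $v$ alone are resonant, so $\chi$ vanishes at $w=0$. Monomials linear in $w$ are not resonant, and their removal fixes
\[
\chi_1=2\Re\,i\langle w,w_0(v)\rangle+O(w^2),
\]
with $w_0$ from Eq.~(\ref{w0}). Along the flow of $\chi$ starting at $(v,0)$, we thus have $w(s)=sw_0+O(\epsilon^2)$.

The rate of change of a real function $G(v)$ under the flow of $\chi$ is minus that of $\chi$ under the flow of $G$. Integrating over $0\le s\le1$ gives
\begin{equation}
\Delta G=-\Re\,i\langle w_0,\dot w_0\rangle+O(\epsilon^3),
\label{dg}
\end{equation}
where the dot is the derivative along the flow of $G$. For $G=h$, which is itself $O(\epsilon)$, the error is $O(\epsilon^4)$.

Now expand $H$ in $w$. The term of order zero is $h$. Completing the square,
\[
H_0(w)+2\Re\langle w,F\rangle=-|\kappa|^2M/8+H_0(w-w_0),
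\]
and the last term is $O(\epsilon^4)$. Hence $Z_2(v,0)=-|\kappa|^2M/8$.

In $Z_3$ we may set $\delta=0$, at a cost $O(\epsilon^4)$. There are two contributions. The part of $H_1$ quadratic in $w$ gives
\[
U\big\langle2|v|^2|w_0|^2+\Re\,\bar v^2w_0^2\big\rangle_x=\frac{U|\kappa|^2}{64}\,(3M^2-S_z^2).
\]
The second contribution is $\Delta h$. The flow of $h$ is $i\dot a=UMa+\kappa b$, $i\dot b=UMb+\bar\kappa a$, which implies $i\dot\kappa=-US_z\kappa$. Equation~(\ref{dg}) then yields
\[
\Delta h=-\frac{|\kappa|^2}{64}\left[UM^2+2\Re(\kappa\bar ab)-US_z^2\right].
\]
With $\Re(\kappa\bar ab)=W-\Omega S_x/4$, the first three orders add up to
\begin{equation}
Z=h-\frac{|\kappa|^2M}{8}+\frac{|\kappa|^2}{32}\Big(UM^2-W+\frac{\Omega S_x}{4}\Big).
\label{Z}
\end{equation}
Two limits check this expression. For $U=0$ it gives the Mathieu band gap $\Omega-\Omega^3/256$. For $\Omega=0$ and small $b$ it gives the excitation energy $U-U^2/8+U^3/32$, which is the expansion of the Bogoliubov shift $\sqrt{16+8U}-4$.

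We also need the transformed initial state. The inverse map reverses the signs of both $w(s)$ and the flow, so Eq.~(\ref{dg}) applies unchanged. At $(a,b)=(1,0)$ it gives $v(0)=(1-\Omega^2/512,\ \Omega U/256)+O(\epsilon^3)$. Thus
\begin{equation}
{\bf S}(0)={\bf S}_*+O(\epsilon^3),\qquad
{\bf S}_*=(\Omega U/128,\,0,\,M_*),\qquad M_*=1-\Omega^2/256,
\label{init}
\end{equation}
and $w(0)=-w_0+O(\epsilon^2)$.

\emph{Step 3: The other states stay weakly populated.} The energy $H_0$ is equivalent to $\|w\|_{H^1}^2$ and is changed only by ${\cal R}$, at a rate $O(\epsilon^6\|w\|)$. For $t\le B\epsilon^{-3}$ it follows that $\|w\|=O(\epsilon)$ and that $H_0$ is constant up to $O(\epsilon^4)$. Next consider
\[
J=H_0-8(1-M)=\sum_{|\ell|\ge5}(\ell^2-9)|c_\ell|^2,\qquad J(0)=O(\epsilon^4).
\]
The term $Z_1$ conserves $M$. A monomial in a higher $Z_j$ changes $M$ only if it has unequal numbers of factors $w$ and $\bar w$. Resonance then requires at least three such factors. Their frequencies are $8,24,48,\dots$. Since $8+8$ is not in this list, a cubic resonance contains at least two factors with $|\ell|\ge5$. A resonance of higher degree that changes $M$ contains at least one. Therefore
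\[
|\dot J|\le C\big(\epsilon^3J+\epsilon^5\sqrt J+\epsilon^7\big).
\]
Gronwall's inequality gives $J=O(\epsilon^4)$. Consequently $M$ is constant up to $O(\epsilon^4)$.

\emph{Step 4: Reduction to one spin.} By Eq.~(\ref{z1}), $Z_1$ couples $v$ to $w$ only through a common phase. The higher $Z_j$ have no terms linear in $w$, so their dependence on $w$ contributes $O(\epsilon^4)$. Hence
\[
\dot{\bf S}=2\nabla Z\times{\bf S}+O(\epsilon^4).
\]
Moreover, Eq.~(\ref{nf}) is conserved exactly. Step 3 and $\delta=O(\epsilon^2)$ show that all of its terms other than $Z$ are constant up to $O(\epsilon^4)$. So the same holds for $Z$, and in particular $W=O(\epsilon^2)$ throughout.

Define $\Omega'=\Omega(1+\Omega^2/256)$ and $\delta'=\delta(1+U/8)$. Differentiating Eq.~(\ref{Z}) and using $W=O(\epsilon^2)$ and $M=1+O(\epsilon^2)$, we obtain
\begin{equation}
\dot{\bf S}=\Lambda\,(\Omega',\,0,\,-\delta'-US_z)\times{\bf S}+O(\epsilon^4),\qquad
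\Lambda=1-\frac U8+\frac{U^2}{32}-\frac{\Omega^2}{128}+\frac{U\Omega S_x}{128}.
\label{spin}
\end{equation}
Without the error term, this flow conserves $|{\bf S}|=M$ and
\[
W'=\frac{\Omega'}2S_x+\frac U4(S_x^2+S_y^2)-\frac{\delta'}2S_z .
\]
Along the exact solution, Eq.~(\ref{Z}) gives $Z=(1-U/8)W'+{\rm const}+O(\epsilon^4)$. Thus $M$ and $W'/\Omega$ remain within $O(\epsilon^3)$ of their values at ${\bf S}_*$.

The orbit through ${\bf S}_*$ is periodic. It is uniformly separated from the separatrix, which passes through the pole only for $U=2\Omega$ in the limit $\epsilon\to0$. Near this orbit we can therefore use $M$, $W'/\Omega$, and a uniformly advancing angle as smooth coordinates, with bounds uniform in the parameters. The angular velocity is $\Omega$ times a smooth function of the first two coordinates. It is thus reproduced up to $O(\epsilon^4)$. It follows that ${\bf S}(t)$ stays within $O(\epsilon^2+\epsilon^4t)$ of the solution of Eq.~(\ref{spin}) that has no error term and starts at ${\bf S}_*$.

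Finally, the $v$ component of the vector field of $\chi$ is $O(\epsilon\|w\|)$. Undoing ${\cal T}$ therefore changes $S_z$ by only $O(\epsilon^2)$.

\emph{Step 5: Solution.} Introduce $d\tau=\Lambda\,dt$. Equation~(\ref{spin}) and the conservation of $W'$ give
\begin{equation}
\frac{d^2S_z}{d\tau^2}=-\Omega'^2S_z-(\delta'+US_z)\Big[\frac{\Omega'\Omega U}{128}+\delta'(S_z-M_*)+\frac U2(S_z^2-M_*^2)\Big],
\label{osc}
\end{equation}
with $S_z=M_*$ and $dS_z/d\tau=0$ initially. The square bracket equals $\Omega'S_x$.

For $\delta=0$ the solution is $S_z=M_*\cn(u,k)$, where
\[
u=\nu'\tau,\qquad \nu'^2=\Omega'^2+\frac{\Omega'\Omega U^2}{128},\qquad k=\frac{UM_*}{2\nu'} .
\]
This modulus agrees with Eq.~(\ref{nu}) up to $O(\epsilon^4)$. Since $\Omega S_x=-U(1-\cn^2u)/2+O(\epsilon^3)$,
\[
\dot u=\nu'\Lambda=\Omega\Big[1-\frac U8-\frac{\Omega^2}{256}+\frac{8+\cn^2u}{256}U^2\Big]+O(\epsilon^4).
\]
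The oscillating part of $\cn^2u$ contributes only a bounded $O(\epsilon^2)$ to $u$. This proves (a).

For $U=O(\Omega^2)$, Eq.~(\ref{osc}) is a conservative oscillator with relative anharmonicity $O(\Omega^2)$. Its waveform is a cosine up to $O(\Omega^2)$. Up to $O(\Omega^5)$, its frequency shift is the average over $\theta$ of
\[
\frac{\cos\theta}{\Omega}\,(\delta+U\cos\theta)\Big[\delta(\cos\theta-1)-\frac U2\sin^2\theta\Big],
\]
which is $(\delta^2-\delta U-U^2/8)/(2\Omega)$. Adding $\Omega'$ and multiplying by $\Lambda=1-U/8-\Omega^2/128+O(\Omega^3)$ proves (b). $\square$

\subsection{Rabi oscillations: Dephasing of a Thomas-Fermi cloud}

We restore $E_L$ and consider a frozen Thomas-Fermi cloud with peak mean-field energy $\mu$. The relative density $y=gn/\mu$ has the distribution $\frac{15}{4}y\sqrt{1-y}$. Averaging Theorem 2(b) gives
\begin{equation}
N_a-N_b\simeq\Re\big[e^{i\omega_0t}{\cal C}(t)\big],\qquad
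{\cal C}(t)=\frac{15}4\int_0^1y\sqrt{1-y}\;e^{-i(\alpha y+\beta y^2)t}\,dy,
\label{C}
\end{equation}
where $\omega_0$ is Eq.~(\ref{omega}) at $U=0$ and
\[
\alpha=\mu\Big(\frac{\Omega}{8E_L}+\frac{\delta}{2\Omega}\Big),\qquad \beta=\frac{\mu^2}{16\Omega}.
\]
The results of this subsection refer to the limit $\Omega/E_L\to0$ at fixed $\mu E_L/\Omega^2$ and $\delta E_L/\Omega^2$. In this limit the error of Eq.~(\ref{C}) is $O(\Omega/E_L)$ over any fixed number of dephasing times.

Define the dephasing rate $\sigma$ by $|{\cal C}|=1-\sigma^2t^2/2+\cdots$, so that $\sigma^2$ is the variance of $\alpha y+\beta y^2$. The first four moments of $y$ are $4/7$, $8/21$, $64/231$, and $640/3003$. They give
\begin{equation}
\sigma^2=\frac{8}{147}\Big(\alpha+\frac{12}{11}\beta\Big)^2+\frac{320}{99099}\,\beta^2 .
\label{sigma}
\end{equation}

\emph{On resonance,} $\alpha$ grows and $\beta$ falls with $\Omega$, while their product is fixed. The rate therefore has a minimum,
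\begin{equation}
\Omega_{\rm opt}\approx0.75\sqrt{\mu E_L},\qquad \sigma_{\rm min}\approx0.043\sqrt{\mu^3/E_L}.
\label{opt}
\end{equation}
Furthermore, the quality factor is bounded,
\begin{equation}
\Omega/\sigma<14\sqrt6\;E_L/\mu .
\label{Q}
\end{equation}
The standard model has $\alpha=0$ on resonance. It has no minimum, and its quality factor grows as $\Omega^2/\mu^2$.

The tail changes as well. With screening, the endpoint $y=1$ dominates the integral and $|{\cal C}|\sim\frac{15\sqrt\pi}{8}[(\alpha+2\beta)t]^{-3/2}$. Without it, the stationary point $y=0$ dominates and $|{\cal C}|\sim15/(8\beta t)$.

\emph{Off resonance,} the two interaction effects can compensate each other. The term linear in the density drops out of Eq.~(\ref{omega}) at
\begin{equation}
\delta_*=-\frac{\Omega^2}{4E_L}.
\label{magic}
\end{equation}
This condition does not involve the atom number or the shape of the cloud. The oscillation keeps full contrast to leading order, because $|\delta_*|\ll\Omega$. For known $\mu$, Eq.~(\ref{sigma}) is smallest at
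\[
\delta=\delta_*-\frac{3\mu}{22},\qquad\mbox{where}\quad\sigma\approx0.0036\,\frac{\mu^2}{\Omega}.
\]
This removes the bound~(\ref{Q}). At $\Omega=\Omega_{\rm opt}$ the rate is nine times lower than the best resonant value.

\subsection{Rabi oscillations: Comparison with published results}

The parameters of Ref.~\cite{guan} have $\epsilon\sim1$ and finite cloud sizes. The following comparisons are therefore tests of the formulas and are not guaranteed by the theorems. We average Eq.~(\ref{cn}) by hand with a two-point Gauss rule and fit nothing.

\emph{Imbalance after a nominal $\pi/2$ pulse.} For $\Omega=E_L$ and $\mu=1.685E_L$, the full-lattice simulation of Ref.~\cite{guan} gives populations of $65.46\%$ and $33.79\%$. Following the caption of their Fig.~6, we read these as belonging to the cut along the axis. There the distribution of $y$ is $\frac34y/\sqrt{1-y}$. The Gauss nodes are $0.415$ and $0.919$, with weights $0.235$ and $0.765$. At these nodes Eq.~(\ref{cn}) gives $0.157$ and $0.354$, while the standard model gives $0.048$ and $0.240$.

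\emph{Length of the 50/50 pulse.} For their Ramsey experiment, Guan \emph{et al.} found from simulations that $\Omega=2\pi\times1372$~Hz splits the whole cloud equally in $0.207$~ms. Here $E_L=2\pi\times1080$~Hz. Their trap frequencies and about $4\times10^5$ atoms give $\mu\approx2.17E_L$. Free expansion~\cite{castin} lowers the peak value to $1.68E_L$ at the middle of the pulse, and we freeze the cloud there. The Gauss nodes are $0.311$ and $0.780$, with weights $0.445$ and $0.555$.

\begin{center}
\begin{tabular}{lcccc}
\hline\hline
 & No interaction & Standard model & Eq.~(\ref{cn}) & Ref.~\cite{guan}\\
\hline
Imbalance on the axis & 0 & 0.20 & 0.31 & 0.317\\
50/50 pulse length (ms) & 0.182 & 0.191 & 0.209 & 0.207\\
\hline\hline
\end{tabular}
\end{center}

In both cases Eq.~(\ref{cn}) accounts for most of what the standard model misses. One quoted number is reproduced by neither model. For the parameters of the first row, Ref.~\cite{guan} gives $0.2958$~ms for equal populations, whereas Eq.~(\ref{cn}) gives about $0.17$~ms on the axis.

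For the condensate of Katz \emph{et al.}~\cite{katz}, $\mu=2\pi\times2.48$~kHz and $E_L=2\pi\times3.77$~kHz. Equation~(\ref{opt}) puts the minimum at $2.3$~kHz. Their simulation, which also contains the trap and Doppler dephasing, has its minimum near $3$~kHz.

\section{Summary and outlook}
\label{summary}

Two interaction effects distinguish lattice coupling from Raman coupling. The exchange factor of two dominates at weak drive. Screening by virtual momentum states dominates for $\Omega^2>gnE_L/2$. Theorem 1 incorporates screening into a two-state model with full spatial dynamics. Theorem 2 solves the local Rabi problem through the dephasing time.

The results have three practical implications:
\begin{itemize}
\item \emph{Calibration.} On resonance and for $\mu\ll\Omega\ll E_L$, the cloud-averaged Rabi frequency is
\[
\frac{\overline\omega}{\Omega}\approx1-\frac{\mu}{14E_L}-\frac{\mu^2}{42\Omega^2}-\frac{\Omega^2}{256E_L^2}.
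\]
The screening bias $\mu/(14E_L)$ cannot be removed by raising the laser power. At the strongest drive simulated in Ref.~\cite{guan}, these lowest-order terms are about $12\%$, $1\%$, and $2\%$ for the initial cloud.
\item \emph{Coherence.} Driving a frozen cloud harder than $\Omega_{\rm opt}$ shortens the resonant dephasing time. The detuning~(\ref{magic}) avoids this without knowledge of the density.
\item \emph{Modeling.} Equation~(\ref{model}) has the same two fields as the standard model and can replace it directly in studies of Ramsey-type sequences.
\end{itemize}

All results are within mean-field theory. Spontaneous collisions into transverse modes~\cite{katz,ferris} add a separate decay that is not described here. The long-time formulas also assume a frozen cloud, and their extension to clouds that expand during the dephasing remains open.

\end{document}
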